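\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remarks}[thm]{Remarks}
\newcommand\A{\mathcal A}
\newcommand\Ah{\widehat{\mathcal A}}
\newcommand\M{\mathcal M}
\newcommand\C{\mathcal C}
\newcommand\Cen{\mathcal Z}
\newcommand\Z{\mathrm Z}
\newcommand\R{\mathbb R}
\newcommand\one{\mathbf 1}
\newcommand\Sk{\mathrm{Sk}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\Proj{\mathrm{Proj}\,}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\Bnc{\mathrm{Bord}^{\mathrm{def},\mathrm{nc}}_{3,2,1}}
\newcommand\Rex{\mathcal{R}ex}

\title{A framed three-dimensional field theory from arbitrary finite tensor categories and their bimodules}
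\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a framed three-dimensional topological field theory, extended to one-manifolds, from finite tensor categories and finite bimodule categories. We assume neither semisimplicity nor unimodularity nor a pivotal structure, and we do not use the cobordism hypothesis. The theory is defined on the framed bordisms with corners that are cylinders near the defects and all of whose components meet the incoming surface. On $2$-framed surfaces it is a modular functor computed by the state sums of Fuchs, Schaumann and Schweigert. The theory is determined by its two-dimensional part, and its framing anomaly is a root of unity. The condition on the components can be dropped precisely when the Drinfeld centers involved are semisimple.
\end{abstract}

\tableofcontents

\section{Introduction}

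Finite tensor categories are a main source of invariants in low-dimensional topology. Most constructions use additional properties of the category: the Turaev--Viro state sum, for instance, needs it to be semisimple and spherical. The categories met in representation theory often lack these properties. Already the modules over a Taft algebra form a category that is neither semisimple nor unimodular, and some finite tensor categories have no pivotal structure. One would like to know how much topology is encoded in a finite tensor category with no further assumption.

Fuchs, Schaumann and Schweigert \cite{FSS} gave an answer in dimension two. Their main theorem provides a modular functor on $2$-framed surfaces, with patches labeled by finite tensor categories and defect lines labeled by bimodule categories. Its only $2$-morphisms are mapping classes. It assigns nothing to three-manifolds, nor to closed connected surfaces other than the torus, since these have no $2$-framing. Other work goes further in various directions:
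\begin{itemize}
\item Douglas, Schommer-Pries and Snyder \cite{DSS} use the cobordism hypothesis to obtain a two-dimensional $3$-framed theory from every finite tensor category, and a three-dimensional one from every separable tensor category. They point out that the former takes values on many three-manifolds, but leave the class of these manifolds undetermined.
\item String-net constructions for surfaces without defects exist in the framed setting \cite{KST}, for pivotal finite tensor categories \cite{MSWY}, and for twisted pivotal categories \cite{HSS}. They are two-dimensional as well. In \cite{HSS}, three-dimensional theories from non-unimodular categories are named as a goal for future work.
\item Costantino, Geer, Patureau-Mirand and Virelizier \cite{CGPV1,CGPV2} construct an oriented three-dimensional theory that is \emph{non-compact}, meaning that every component of a bordism must have incoming boundary. Runkel and Wang \cite{RW} construct an open-closed theory. Both need a spherical category, which is in particular pivotal and unimodular, and neither has bimodule defects.
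\end{itemize}

In this paper we construct a non-compact three-dimensional theory for all the labels admitted in \cite{FSS}. Theorem \ref{thm:main} provides a symmetric monoidal $2$-functor
\[
\Z:\quad \Bnc\longrightarrow\Rex
\]
whose $2$-morphisms come from framed three-manifolds with corners. Restricting it gives back the existence theorem of \cite{FSS}. We also show that the extension from surfaces to three-manifolds is unique, and that non-compactness cannot be dropped beyond the separable case. The defects in our three-manifolds are cylinders over defect lines. Defect surfaces of other topology are not treated.

The argument has four steps.
\begin{itemize}
\item A $3$-framing of a surface determines a vector field whose zeros have index $\pm2$. We consider string-nets in which a line labeled by the distinguished invertible object ends at every zero. A path of framings determines a framed tangle, and laying this tangle over a string-net defines a flat transport (Section \ref{sec:surf}).
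\item The skein space of a sphere is then one-dimensional, whether or not the category is unimodular. This gives a linear form for every framed ball, and with it the maps for handles of index $3$ and $2$ (Section \ref{sec:handles}).
\item The map for a handle of index $1$ exists because a certain pairing on the annulus is perfect. We reduce this to a property of projective bimodules over finite-dimensional algebras (Proposition \ref{prop:annulus}). No formula for the handle is needed, so no framing corrections have to be computed.
\item Handle cancellation follows from the definitions, and Cerf theory completes the construction (Section \ref{sec:tft}).
\end{itemize}

Several ideas are taken from earlier work. Obtaining handle maps inductively from non-degenerate pairings is Walker's method \cite{Wa}; compare also \cite{Lu}, and \cite{CGPV1,Ha} for non-semisimple versions. Admissible skein spaces are those of \cite{CGPV1,MSWY}. Invertible objects are placed at singularities of foliations in \cite{HSS}. The link between Radford's theorem and $3$-framings goes back to \cite{Ku,DSS}.

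\section{Three-framed defect manifolds}\label{sec:geom}

Manifolds are smooth, compact and oriented, and collars are suppressed. Categories are linear over an algebraically closed field $\Bbbk$ of any characteristic. We write $\Rex$ for the symmetric monoidal bicategory of finite categories, right exact functors and natural transformations, with the Deligne product.

\subsection{Defect bordisms}

A \emph{defect one-manifold} is a one-manifold $L$ with finitely many signed defect points, including all end points, and a nowhere vanishing section of $TL\oplus\R$. At a defect point the section lies in $\R$ and has the given sign. Segments are labeled by finite tensor categories. Interior defect points are labeled by finite bimodule categories, and end points by finite module categories, over the adjacent labels. These are the objects of \cite{FSS}, except that we also admit circles without defect points.

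\begin{Definition}
A \emph{defect surface} is a surface $\Sigma$ with corners whose boundary is divided into a gluing part and a free part, together with the following data.
\begin{enumerate}
\item[(i)] Disjoint oriented \emph{defect lines}, which are circles or arcs ending on the gluing boundary. We count free boundaries as defect lines with only one side.
\item[(ii)] A finite tensor category for every \emph{patch}, that is, every component of the complement of the defect lines, and a finite (bi)module category over the adjacent categories for every defect line.
\item[(iii)] A \emph{$3$-framing}, that is, an oriented trivialization $\sigma\colon T\Sigma\oplus\R\to\R^3$. Near the boundary and the defect lines, $\sigma$ is the stabilization of a $2$-framing whose first vector is positively tangent to the defect lines.
\end{enumerate}
\end{Definition}

\begin{Definition}
Let $\Sigma_0,\Sigma_1\colon L\to L'$ be defect surfaces. A \emph{defect bordism} $W\colon\Sigma_0\Rightarrow\Sigma_1$ is a three-dimensional bordism with corners, with embedded \emph{defect sheets} and a framing that extend the defect lines and framings of the $\Sigma_i$. A neighborhood of the vertical boundary and the sheets is identified with $K\times[0,1]$, where $K\times\{i\}$ is a neighborhood of the boundary and the defect lines of $\Sigma_i$, and the sheets are the cylinders over the defect lines. The framing satisfies condition (iii) on every level $K\times\{t\}$ and is independent of $t$ along the gluing boundary. The sheets and the components of their complement, the \emph{chambers}, carry labels matching those of the $\Sigma_i$.

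We call $W$ \emph{non-compact} if each of its components meets $\Sigma_0$. We call it a \emph{cylinder} if the product structure extends to all of $W$; the framing of a cylinder need not be a product.
\end{Definition}

We identify defect bordisms that are diffeomorphic, or belong to a smooth family, relative to $\Sigma_0$ and $\Sigma_1$. Under gluing and disjoint union, defect one-manifolds, defect surfaces and non-compact defect bordisms form a symmetric monoidal bicategory $\Bnc$, built in the usual way \cite{SP}. The bordism bicategory of \cite{FSS} maps to it by stabilizing $2$-framings and taking mapping cylinders.

\subsection{Singular points}

Put $\infty:=-e_3\in S^2$ and fix a non-zero tangent vector $e$ at $\infty$. Let $\xi$ be the vector field on $S^2$ that is constant under stereographic projection from $\infty$, with $\xi(e_3)=e_1$. Its only zero is $\infty$, and it has index $2$.

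The \emph{Gauss map} $g\colon\Sigma\to S^2$ of a $3$-framing sends $p$ to the positive unit normal of $\sigma(T_p\Sigma)$. It gives a vector field
\[
\chi:=\sigma^{-1}(\xi\circ g)
\]
on $\Sigma$. Where $\sigma$ is a stabilized $2$-framing, $\chi$ is its first vector. We call $\sigma$ \emph{generic} if $\infty$ is a regular value of $g$. A point $p\in g^{-1}(\infty)$ is then a \emph{singular point}. Its \emph{charge} is the sign of $\det dg_p$, and the index of $\chi$ at $p$ is twice the charge. It also has a preferred direction $\nu_p:=dg_p^{-1}(e)$.

\subsection{The main result}

In Lemma \ref{lem:cross} we attach to every finite tensor category $\A$ a root of unity $q_\A$, which is $1$ if $\A$ is unimodular.

\begin{thm}\label{thm:main}
There is a symmetric monoidal $2$-functor $\Z\colon\Bnc\to\Rex$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Its restriction to $2$-framed surfaces and their isomorphisms is a framed modular functor in the sense of \cite{FSS}. Its gluing categories are framed centers, and its values on fine surfaces are state sums with flat holonomy.
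\item[\rm(ii)] Every symmetric monoidal $2$-functor $\Bnc\to\Rex$ that coincides with $\Z$ on the sub-bicategory whose $2$-morphisms are cylinders is isomorphic to $\Z$.
\item[\rm(iii)] Let the framing of $W$ be changed by a map $W\to\mathrm{Spin}(3)$ that is $1$ on $\Sigma_0$, $\Sigma_1$ and $K\times[0,1]$. Let $d_j$ be its degree on the $j$th chamber and $\A_j$ the label of that chamber. For a suitable fixed orientation of $\mathrm{Spin}(3)$, the transformation $\Z(W)$ is multiplied by $\prod_j q_{\A_j}^{d_j}$.
\item[\rm(iv)] Restrict the labels to a class $\mathfrak A$ of finite tensor categories and their (bi)modules. Then $\Z$ extends to all defect bordisms, non-compact or not, if and only if the Drinfeld center $\Cen(\A)$ is semisimple for every $\A\in\mathfrak A$.
\end{enumerate}
\end{thm}

\begin{Remarks}
\begin{enumerate}
\item[(i)] Passing to opposite categories gives a theory with values in left exact functors, with the direction of $2$-morphisms reversed. On mapping classes the reversal is undone by inversion. Thus we obtain both modular functors whose existence is asserted in \cite{FSS}. Our proof does not use that paper. We identify gluing categories and state sums, but we do not compare our coherence isomorphisms with the ones constructed there.
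\item[(ii)] The center $\Cen(\A)$ is semisimple exactly if $\A$ is separable, that is, a fusion category of non-zero global dimension \cite[Sects.\,2.5, 2.6]{DSS}. Part (iv) therefore parallels the criterion for full dualizability in \cite{DSS}.
\item[(iii)] For unimodular categories, part (iii) says that $\Z(W)$ depends on the framing in the chambers only through the relative spin structure.
\item[(iv)] Let $M$ be a closed connected framed three-manifold, and fix a framing of $S^3$. Remove a standard framed ball from both. By Lemmas \ref{lem:sphere} and \ref{lem:ball} the complements give two linear forms on the same one-dimensional space, and the second is non-zero. Their ratio is an invariant of $M$, defined for every finite tensor category. We expect, but do not prove, that for modules over a Hopf algebra it is Kuperberg's invariant \cite{Ku}, up to normalization.
\end{enumerate}
\end{Remarks}

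\section{Assigning categories and functors to defect manifolds}\label{sec:surf}

We use the following facts about a finite tensor category $\A$ \cite[Chs.\,4, 6]{EGNO}. The tensor product is exact. Projective and injective objects coincide and form a tensor ideal closed under duals. The top $D$ of the injective hull of $\one$ is invertible, and $\A$ is called unimodular if $D\cong\one$. We often omit the symbol $\otimes$ between objects.

\subsection{Graphical calculus with angles}\label{sec:calc}

Let $\Ah$ be the monoidal category whose objects are the pairs $X=(x,\phi)$ with $x\in\A$ and $\phi\colon x\to x^{\vee\vee}$ an isomorphism, and whose morphisms are \emph{all} morphisms of $\A$. It contains a projective generator, because the sum of the indecomposable projectives is isomorphic to its double dual. The formula
\[
\vartheta(f):=\phi_Y^{-1}\circ f^{\vee\vee}\circ\phi_X\qquad\text{for } f\colon X\to Y
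\]
defines a monoidal automorphism of $\Ah$ that fixes all objects. The $\vartheta$-invariant morphisms form a pivotal category, Shimizu's pivotal cover \cite{Sh}. We write $X^*$ for its duals, and
\[
\ev\colon X^*X\to\one,\quad \coev\colon\one\to XX^*,\quad \ev'\colon XX^*\to\one,\quad \coev'\colon\one\to X^*X .
\]
A morphism $f$ of $\Ah$ has a mate $f^r$ formed with $\ev,\coev$ and a mate $f^l$ formed with $\ev',\coev'$. They satisfy $f^{rr}=\vartheta f$ and $f^{rl}=f=f^{lr}$.

Consider a string diagram for $\Ah$ in a square with a nowhere vanishing vector field $\chi$. For every coupon we record an \emph{angle} $\alpha\in\R$ that lifts the counterclockwise angle from $\chi$ to the top direction of the coupon. Angles vary continuously under isotopies of the diagram and homotopies of $\chi$. We identify labels and angles by
\begin{equation}\label{eq:angle}
(f,\alpha+2\pi)=(\vartheta f,\alpha).
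\end{equation}
To \emph{evaluate} the diagram, deform $\chi$ into the vertical field, turn every coupon by $-\alpha$ while dragging its legs along, and read the result from bottom to top.

This respects \eqref{eq:angle}, since a clockwise half-turn produces the diagram for $f^r$. It is invariant under isotopy: after the turning, an isotopy keeps all coupons upright, and invariance under such isotopies needs only the zigzag identities \cite{Se}. Another deformation of $\chi$ shifts all angles by one multiple of $2\pi$, which applies a power of $\vartheta$ to the value. Hence the vanishing of a linear combination of diagrams does not depend on this choice.

If the square contains a vertical defect line labeled by $\M$, we deform $\chi$ relative to that line. Coupons on the line are upright and are labeled by morphisms $X.m.Y\to X'.m'.Y'$ of $\M$. The value is then a morphism of $\M$.

\subsection{The distinguished invertible object}

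As $D$ is invertible, $D\cong D^{\vee\vee}$, and for any such isomorphism the left and right dimensions of $D$ have product $1$. We make $D$ an object of $\Ah$ by requiring both to be $1$.

Let $I$ be the injective hull of $\one$ and $\pi\colon I\to D$ a surjection. Let $X$ be projective, $u\colon\one\to X$ and $v\colon X\to D$. Extend $u$ to $\tilde u\colon I\to X$, and define $\langle u,v\rangle\in\Bbbk$ by $v\circ\tilde u=\langle u,v\rangle\,\pi$. Two extensions differ by a non-injective map $I\to X$. Its image lies in the radical of $X$, on which $v$ vanishes. So we have a well-defined pairing
\begin{equation}\label{eq:pair}
\langle-,-\rangle:\quad\Hom(\one,X)\otimes\Hom(X,D)\longrightarrow\Bbbk ,
\end{equation}
natural in $X$. It is perfect, since for indecomposable $X$ both spaces vanish unless $X\cong I$. This is the pairing behind modified traces \cite{GKP}. The next lemma is a form of Radford's theorem \cite{ENO}. We derive it from \eqref{eq:pair} because we need the two to be compatible.

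For $Y\in\Ah$, $u\colon\one\to X$ and $v\colon YXY^*\to D$ put
\[
\kappa_Y(u):=(Y\otimes u\otimes Y^*)\circ\coev_Y,\qquad
\hat v:=(Y^*\otimes v\otimes Y)\circ(\coev'_Y\otimes X\otimes\coev'_Y).
\]
The map $v\mapsto\hat v$ is a bijection onto $\Hom(X,Y^*DY)$. By perfectness and the Yoneda lemma, there is a unique $\beta_Y\colon Y^*DY\to D$ such that
\begin{equation}\label{eq:beta}
\langle\kappa_Y(u),v\rangle=\langle u,\beta_Y\circ\hat v\rangle
\end{equation}
for all projective $X$. Define $c_Y\colon DY\to YD$ by $\beta_Y=(\ev_Y\otimes D)\circ(Y^*\otimes c_Y)$.

\begin{Lemma}\label{lem:cross}
The morphisms $c_Y$ are invertible and $\vartheta$-invariant. They satisfy $c_\one=\id$ and $c_{YY'}=(Y\otimes c_{Y'})(c_Y\otimes Y')$, and
\begin{equation}\label{eq:nat}
c_{Y'}\circ(D\otimes\vartheta^2f)=(f\otimes D)\circ c_Y\qquad\text{for all } f\colon Y\to Y'.
\end{equation}
Moreover $c_D=q_\A\,\id$ for a root of unity $q_\A$, which is $1$ if $\A$ is unimodular.
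\end{Lemma}

\begin{proof}
Multiplicativity follows from $\kappa_\one=\id$ and $\kappa_{YY'}=\kappa_Y\kappa_{Y'}$. The pairing $\langle\vartheta u,\vartheta v\rangle$ is natural too, so it is a non-zero multiple of \eqref{eq:pair}, as $\End(D)=\Bbbk$. Applying $\vartheta$ in \eqref{eq:beta} gives $\vartheta\beta_Y=\beta_Y$.

We have $(f\otimes Y^*)\coev_Y=(Y'\otimes f^r)\coev_{Y'}$. Inserting this in \eqref{eq:beta} gives
\[
\beta_Y\circ(f^l\otimes D\otimes Y)=\beta_{Y'}\circ(Y'^*\otimes D\otimes\vartheta f).
\]
Since $f^l=(\vartheta^{-1}f)^r$, this says $c_{Y'}(D\otimes\vartheta f)=(\vartheta^{-1}f\otimes D)c_Y$, which is \eqref{eq:nat}. In particular $c$ is multiplicative and natural on the pivotal cover. Hence a mate of $c_{Y^*}$ is inverse to $c_Y$.

The endomorphism $c_D$ of the simple object $DD$ is a scalar $q$. Choose $N>0$ and an isomorphism $\iota\colon D^N\to\one$. It is $\vartheta$-invariant because $D^N$ has dimension $1$, so \eqref{eq:nat} gives $D\otimes\iota=q^N\,\iota\otimes D$. Therefore $D^N\otimes\iota=q^{N^2}\iota\otimes D^N$. Composing with $\iota$ shows $q^{N^2}=1$.
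\end{proof}

We draw $c_Y$ and its inverse as crossings with the $D$-strand on top. Their angles are immaterial by $\vartheta$-invariance. The lemma gives three rules.
\begin{enumerate}
\item[(D1)] A $D$-strand slides over edges, cups, caps and crossings.
\item[(D2)] It slides over any coupon, provided that the angle of the coupon is increased by $4\pi$ when the coupon passes from the left of the oriented strand to its right.
\item[(D3)] Both positive curls of a $D$-strand have the value $q_\A$. A small $D$-circle has the value $1$. Two adjacent antiparallel $D$-strands may be reconnected, because the evaluations and coevaluations of $D$ are mutually inverse.
\end{enumerate}

\subsection{Skein spaces and their transport}

From now on we also admit surfaces obtained by cutting, on whose gluing boundary we only require that $g\ne\infty$. Let $\sigma$ be generic. A \emph{labeling} $b$ of the gluing boundary consists of a projective object of the relevant (bi)module category at every defect point, and finitely many further signed points labeled in $\Ah$. A \emph{diagram} with boundary $b$ is an embedded string diagram with coupons and angles as in Section \ref{sec:calc}, subject to two conditions:
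\begin{itemize}
\item All segments of defect lines are labeled by projective objects.
\item At every singular point $p$ exactly one edge ends. It lies in the direction $\nu_p$ and is labeled by $D$. It is oriented towards $p$ if the charge is $+1$, and away from $p$ otherwise.
\end{itemize}

\begin{Definition}
The space $\Sk'(\Sigma;b)$ is the span of the diagrams modulo the following relations.
\begin{enumerate}
\item[(R1)] Isotopy of diagrams, relative to the gluing boundary.
\item[(R2)] Linear combinations of diagrams that agree outside a square without singular points and evaluate to zero inside it.
\item[(R3)] An edge may be pulled across a singular point, after which it crosses under the $D$-edge ending there.
\end{enumerate}
The \emph{skein space} $\Sk(\Sigma;b)$ is defined in the same way, but using only diagrams with a projective label in every component of $\Sigma$, and only those relations (R2) that leave such a label outside the square.
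\end{Definition}

Call a component \emph{anchored} if it contains a defect line or a projective label of $b$. If all components are anchored, then $\Sk=\Sk'$.

\begin{Proposition}\label{prop:transport}
Let $\sigma_t$ be a path of $3$-framings with generic ends that satisfies the conditions at the boundary and the defect lines for all $t$. It induces an isomorphism
\[
\Sk(\Sigma,\sigma_0;b)\longrightarrow\Sk(\Sigma,\sigma_1;b),
\]
the \emph{transport}, which depends only on the homotopy class of the path. Transport is compatible with concatenation, with diffeomorphisms, and with gluing diagrams along curves that contain no singular point at any time. If all $\sigma_t$ are generic and $\Gamma_t$ is a continuous family of diagrams, it sends $\Gamma_0$ to $\Gamma_1$. The same holds for $\Sk'$.
\end{Proposition}

\begin{proof}
Perturb the path so that the total Gauss map $G\colon\Sigma\times[0,1]\to S^2$ is transverse to $\infty$. Then $T:=G^{-1}(\infty)$ is a tangle lying over the patches. It is framed by the preimage $\nu$ of $e$. We orient it upwards at points of charge $+1$ and downwards at points of charge $-1$.

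Let $\Gamma$ be a diagram for $\sigma_0$. Moving $\Gamma$ and $\sigma_t$ by an ambient isotopy that ends in the identity, we put $\Gamma$ and the projection of $T$ in general position. Draw $T$ over $\Gamma$, with label $D$ and with $\nu$ as the blackboard framing; its ends are bent in the vertical plane through $\nu$. The lower ends prolong the $D$-edges of $\Gamma$, and the upper ends reach the singular points of $\sigma_1$ in the required way. For a coupon of $\Gamma$ at $p$, the vector $\chi_t(p)$ never vanishes, and we continue the angle along $t$. This gives a diagram for $\sigma_1$.

We claim that its class is constant when the pair $(\Gamma,\sigma_\bullet)$ is deformed with $\sigma_1$ fixed and $\sigma_0$ generic. In a generic deformation, $\Gamma$ changes by an isotopy and $T$ by a framed cobordism. Apart from planar isotopy, only the following events occur.
\begin{itemize}
\item A framed Reidemeister move of $T$, or the passage of a strand of $T$ over an edge of $\Gamma$ or over a lower end. These are covered by (D1) and (D3).
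\item The passage of a strand under an upper end. This is (R3).
\item A birth, a death or a saddle of the cobordism. After shrinking it to a small ball we may take it to be planar and blackboard framed, and (D3) applies.
\item The passage of $T$ over a coupon of $\Gamma$. Suppose that the strand is traced by a point of charge $+1$. Seen from this point, a coupon on the right of the strand makes a clockwise half-turn, and a coupon on the left a counterclockwise one. Since $\chi$ has index $2$, it turns by $-2\pi$ and $+2\pi$, respectively. So the continued angle on the right exceeds the one on the left by $4\pi$, as (D2) requires. For charge $-1$, both the index and the orientation of the strand are reversed, with the same result.
\end{itemize}
This proves the claim, and with it invariance under (R1) and under homotopy of the path.

The square of a relation (R2) can be shrunk so that it misses the projection of $T$, and then the relation is preserved. The two sides of a relation (R3) become isotopic once the $D$-edge is prolonged. Concatenation of paths corresponds to stacking of tangles, so transport is functorial, and hence invertible. For a continuous family, deform $(\Gamma_0,\sigma_\bullet)$ through $(\Gamma_s,\sigma|_{[s,1]})$ to a constant path. Compatibility with diffeomorphisms and gluing is clear from the construction.
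\end{proof}

Generic framings are dense, so the skein spaces extend to a local system on the space of all framings. We use this to define them for non-generic $\sigma$. By the statement on continuous families, transport along an isotopy agrees with the action of the resulting diffeomorphism. Hence transport is also defined along any smooth family of surfaces.

\begin{Lemma}\label{lem:disk}
Let $\Delta$ be a disk without defect lines and of total charge $n$. Let the boundary labels, read from a base point and taken as outgoing, be $X_1,\dots,X_m$. Then
\[
\Sk'(\Delta;X_1,\dots,X_m)\cong\Hom(\one,X_1\cdots X_mD^n),
\]
naturally in each $X_i$ up to a power of $\vartheta$. For a square around a defect line and without singular points, evaluation identifies $\Sk'$ with the corresponding morphism space of the bimodule category.
\end{Lemma}

\begin{proof}
Without singular points, evaluation respects the relations, and every diagram equals the single coupon labeled by its value. In general, push the singular points out of $\Delta$ along disjoint arcs that end next to the base point. The construction in Proposition \ref{prop:transport} prolongs the $D$-edges along these arcs and respects the relations. Followed by evaluation, it gives a map to $\Hom(\one,X_1\cdots X_mD^n)$. By (R3), every diagram can be cleared off the arcs. Their complement is a disk, so the diagram then equals a single coupon. On such coupons the map is bijective.
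\end{proof}

\subsection{Factorization}

Let $S\subset\Sigma$ be a properly embedded one-manifold that is transverse to the defect lines and avoids the singular points and the labeled boundary points. Let $\C'(S)$ be the category whose objects are the labelings of $S$ and whose morphism spaces are the spaces $\Sk'$ of a thin strip $S\times[0,1]$. A labeling is \emph{admissible} if it has a projective label on every component of $S$. Admissible labelings form a full subcategory $\C(S)$. These categories act on skein spaces by attaching strips. Write $\Sigma_S$ for $\Sigma$ cut along $S$.

\begin{Proposition}\label{prop:glue}
Gluing of diagrams induces an isomorphism
\[
\int^{y\in\C(S)}\Sk(\Sigma_S;b,y,y)\xrightarrow{\ \cong\ }\Sk(\Sigma;b).
\]
\end{Proposition}

For pivotal categories without defects this is known \cite{MSWY,RST}. A proof in our setting is given in Appendix \ref{app}.

Label every defect point of $S$, and one point on every component without defect points, by a projective generator. Every object of $\C(S)$ is a retract of a finite sum of copies of this labeling, which we call a \emph{generator}. So the coend may be computed over the endomorphism algebra of the generator. Cutting a surface into the pieces of Lemma \ref{lem:disk} now shows that all skein spaces are finite-dimensional.

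\subsection{Gluing categories and state sums}

\begin{Definition}\label{def:Z2}
For a defect one-manifold $L$, let $\Z(L)$ be the category of linear functors from $\C(L)$ to finite-dimensional vector spaces. For $\Sigma\colon L\to L'$ and $x\in\Z(L)$, put
\[
\Z(\Sigma)(x):=\int^{y\in\C(L)}x(y)\otimes\Sk(\Sigma;y,-)\ \in\Z(L').
\]
\end{Definition}

Thus $\Z(L)$ is the category of modules over a finite-dimensional algebra, and $\Z(\Sigma)$ is right exact. We now identify these values with the constructions of \cite{FSS}. A $2$-framed surface as considered there, with a defect point on every gluing circle, is \emph{fine} if all its patches are disks.

\begin{Proposition}\label{prop:compare}
{\rm(i)} Let $L$ be connected, with defect points labeled by $\M_1,\dots,\M_n$. Form the Deligne product of the $\M_i$ or their opposites, according to the signs. Then $\Z(L)$ is the \emph{framed center}: the category of objects of this product with one balancing for every segment, twisted by the multiple dual that the framing prescribes. If $L$ bounds a disk $\Delta$ without defects and singular points, then $\Z(L)\simeq\Cen(\A)$, and $\Sk(\Delta;-)$ is the monoidal unit.

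{\rm(ii)} Let $\Sigma\colon L\to\emptyset$ be fine and $x\in\Z(L)$. Then $\Z(\Sigma)(x)$ is the quotient of the state sum
\[
V:=\int^{(m_e)\in\prod_e\Proj\M_e}x\big((m_e,m_e)_e\big),
\]
with one variable for each defect line $e$, by the relations that make the holonomy around every patch trivial.
\end{Proposition}

\begin{proof}
(i) Cut $L\times[0,1]$ along one vertical arc in each segment, and apply Lemma \ref{lem:disk} and Step 1 of Appendix \ref{app}. This shows that $\C(L)$ arises from the tensor product of the categories $\Proj\M_i$ or their opposites by adjoining isomorphisms that carry an object $X\in\Ah$ across one of the arcs. The relations are multiplicativity and naturality. A coupon carried from one defect line to the next has to be turned back to angle zero. So naturality in $X$ involves the multiple dual given by the number of half-turns of $\chi$ along the segment.

A functor on $\C(L)$ is therefore an object of the Deligne product with twisted balancings indexed by $\Ah$. These extend uniquely to $\A$, since the actions are exact and every object of $\A$ has a presentation by projective objects of $\Ah$.

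For $L=\partial\Delta$, write a functor as $X\mapsto\Hom(\one,Xz)$ with $z\in\A$. Encircling the hole by a $Y$-strand gives maps
\[
\Hom(\one,Xz)\longrightarrow\Hom(\one,YXY^\vee z)\cong\Hom(\one,XY^\vee zY^{\vee\vee}).
\]
They amount to a coaction of the central comonad $z\mapsto\int_a a\,z\,a^\vee$, that is, to a half-braiding. The disk gives $z=\one$ with its trivial half-braiding.

(ii) Remove an open disk from every patch. The remaining surface $\Sigma^\circ$ is a collar of $L$ with a band along every defect line. By Proposition \ref{prop:glue}, with empty labels on the new boundary circles, $\Sigma^\circ$ sends $x$ to $V$.

Diagrams and relations on $\Sigma$ can be pushed off the holes, and a generic isotopy moves only single edges across them. So $\Z(\Sigma)(x)$ is the quotient of $V$ by these moves. Such a move compares two ways of joining adjacent labels $X$ and $X^*$ on the boundary of a hole: by a short arc, or by an arc that runs once around the patch. By (i), the second is the composite of the balancings and of the dinaturality isomorphisms of the coends met along the patch. This composite is the holonomy.
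\end{proof}

\section{Assigning linear maps to handles}\label{sec:handles}

A cooriented surface in a framed three-manifold inherits a $3$-framing. So it has a skein space, and isotopies of the surface induce transport. The constructions of this section take place in one chamber, labeled by $\A$. Boundaries of balls and solid tori are cooriented \emph{inwards}. We perturb framings to be generic where necessary.

\subsection{Spheres and balls}

\begin{Lemma}\label{lem:sphere}
For every disk $\Delta$, the $\C(\partial\Delta)$-module $\Sk(\Delta;-)$ is simple. The skein space of every $3$-framed sphere is one-dimensional. If the sphere is cut into disks $\Delta$ and $\Delta'$, then a non-zero linear form on this space gives a perfect pairing of $\Sk(\Delta;y)$ with $\Sk(\Delta';y)$ for every admissible $y$.
\end{Lemma}

\begin{proof}
Every admissible labeling of a circle is isomorphic to one point with a projective label $X$. By Lemma \ref{lem:disk} and \eqref{eq:pair}, the dual of $\Sk(\Delta;X)$ is $\Hom(X,D^{1-n})$. As $D^{1-n}$ is simple, this functor is simple already on the projective objects of $\Ah$.

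By Proposition \ref{prop:glue}, a linear form on the skein space of the sphere is a module map $\Sk(\Delta;-)\to\Sk(\Delta';-)^*$. By Schur's lemma, such maps form a space of dimension at most one, and non-zero ones are invertible. It remains to find one.

Since $\pi_2SO(3)=0$, all $3$-framings of a sphere are homotopic. So we may take the boundary $S_0$ of the unit ball in $\R^3$. It has a single singular point, of charge $+1$, and the complement of this point is a plane on which $\chi$ is constant. Let $\Delta$ be a square in the plane, with the label $X$ on top. By Lemma \ref{lem:disk}, elements of $\Sk(\Delta;X)$ are coupons $u\colon\one\to X$. Elements of $\Sk(\Delta';X)$ are coupons $v\colon X\to D$ whose upper leg runs to infinity.

We claim that $\langle u,v\rangle$ is balanced over $\C(\partial\Delta)$. Cut an annular diagram along the downward ray and fuse the edges that cross the ray. This shows that morphisms of $\C(\partial\Delta)$ are spanned by composites of the operations $\kappa_Y$ with morphisms of $\Ah$. For the latter, the claim is naturality of \eqref{eq:pair}. The operation $\kappa_Y$ acts on $v\colon YXY^*\to D$ by joining its outer legs below $\Delta$. Pull this arc across infinity, using (R3). It then passes above $v$ and under the $D$-edge, and the resulting diagram is $\beta_Y\circ\hat v$. So the claim is \eqref{eq:beta}.
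\end{proof}

Fix a non-zero linear form $\tau$ on $\Sk(S_0)$.

\begin{Lemma}\label{lem:ball}
There are unique linear forms $\tau_B$ on $\Sk(\partial B)$, for all framed three-balls $B$, that are compatible with diffeomorphisms and with transport along families of framed balls, and that equal $\tau$ for the standard ball.
\end{Lemma}

\begin{proof}
Choose an oriented diffeomorphism $\psi\colon D^3\to B$ and a path from the pulled-back framing to the constant one. Let $\tau_B$ be $\tau$ composed with $\psi^{-1}$ and the transport along the path. By Proposition \ref{prop:transport}, this is locally constant on the space of choices.

That space is the homotopy fiber of a map from the space of the $\psi$ to the space of framings of $D^3$, which is homotopy equivalent to $SO(3)$. The group of oriented diffeomorphisms of $D^3$ is connected, by Cerf's theorem \cite{Ce}. Rotations of $D^3$ show that the map is onto on fundamental groups. So the space of choices is connected.
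\end{proof}

\subsection{The handle maps}

Let $F$ be a cooriented surface, and let $h\cong D^k\times D^{3-k}$, with $k\in\{1,2,3\}$, be a handle attached to its positive side. Pushing $F$ across $h$ gives a surface $F'$. The two agree outside subsurfaces $U\subset F$ and $V\subset F'$ with common boundary $S$, which we choose to avoid the singular points. For $k=3,2,1$, the surface $V$ is empty, two disks, or an annulus, respectively.

Choose a collar $N\cong V\times[0,1]$ of $V$ on its positive side. Then $B:=h\cup N$ is a ball. We round corners so that
\[
\partial B=U\cup_SV'\qquad\text{and}\qquad\partial N=V\cup_SV'
\]
agree with $F$ and $F'$ on neighborhoods of $U$ and $V$. Suppose that the following holds.
\begin{enumerate}
\item[$(*)$] For framed manifolds $N$ of this shape there are linear forms $\tau_N$ on $\Sk(\partial N)$, compatible with diffeomorphisms and transport. For every such splitting of $\partial N$ and every admissible $y$, they pair $\Sk(V;y)$ and $\Sk(V';y)$ perfectly.
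\end{enumerate}
Then there is a unique $\C(S)$-module map $\eta\colon\Sk(U;-)\to\Sk(V;-)$ with
\begin{equation}\label{eq:def}
\tau_N\big(\eta(u)\cup v'\big)=\tau_B(u\cup v')\qquad\text{for all } u\in\Sk(U;y),\ v'\in\Sk(V';y).
\end{equation}
Using Proposition \ref{prop:glue}, we define
\[
\Z(h):=\eta\otimes\id:\quad\Sk(F;b)\longrightarrow\Sk(F';b).
\]
We call maps of this form \emph{supported in $U$}. Equation \eqref{eq:def} says that $\Z(h)$ is the map supported in $U$ for which $\tau_N\circ\Z(h)=\tau_B$ on $\Sk(\partial B)$.

\begin{Lemma}\label{lem:flat}
Assume $(*)$ for the index $k$. Then $\Z(h)$ does not depend on $S$, on $N$, or on a parametrization of $h$. It commutes with transport along isotopies of the pair $(F,h)$ and along homotopies of the framing.
\end{Lemma}

\begin{proof}
No parametrization was used. Suppose that $S$ is moved outwards across annuli, which may contain singular points. The old map is supported in the enlarged $U$ and still satisfies $\tau_N\circ\Z(h)=\tau_B$. By uniqueness it equals the new map. Any two choices of $S$ can be moved outwards to a common one.

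Now let $F$, $h$, $N$ and the framing vary along a generic path, so that there are finitely many singular points at every time. Near any given time, $S$ can be chosen to avoid them. On such a time interval, transport on $F$, $F'$, $\partial B$ and $\partial N$ is the product of the transports on the two sides of $S$. The forms $\tau_B$ and $\tau_N$ are compatible with transport, so by \eqref{eq:def} the same is true of $\eta$. Independence of $N$ is a special case, because collars are unique up to isotopy.
\end{proof}

For $k=3$, condition $(*)$ is trivial and $\Z(h)=\tau_h\otimes\id$. For $k=2$, the manifold $N$ consists of two balls, and $(*)$ holds by Lemmas \ref{lem:sphere} and \ref{lem:ball}.

For $k=1$, the manifold $N$ is a solid torus, and $V$ and $V'$ are longitudinal annuli. A thickened meridian disk is a $2$-handle $h'$ on $\partial N$ whose complement in $N$ is a ball $B'$. We put
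\begin{equation}\label{eq:torus}
\tau_N:=\tau_{B'}\circ\Z(h').
\end{equation}
Meridian disks are unique up to isotopy. By Lemma \ref{lem:flat} for $k=2$, the form $\tau_N$ is therefore well defined and compatible with transport.

\begin{Proposition}\label{prop:annulus}
Condition $(*)$ holds for $k=1$.
\end{Proposition}

\begin{proof}
We may assume that $y$ consists of one projective label $Y_i$ on each of the two circles of $S$. Choose the meridian to avoid these labels and the singular points, and to consist of spanning arcs $a\subset V$ and $a'\subset V'$. Label both arcs by projective generators, and let $P$ and $P'$ be their endomorphism algebras in $\C(a)$ and $\C(a')$.

Cutting along the arcs turns $V$ and $V'$ into squares $R$ and $R'$. Their skein spaces are a $P$-bimodule $M$ and a $P'$-bimodule $M'$, and Proposition \ref{prop:glue} gives
\[
\Sk(V;y)=M/[P,M],\qquad \Sk(V';y)=M'/[P',M'].
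\]
The sphere $\partial B'$ consists of $R$, $R'$ and the two faces $\Delta_1,\Delta_2$ of $h'$.

\emph{The faces.} Let $X$ be the skein space of $\Delta_1$ with the two generators as labels. It is a $P$-$P'$-bimodule. By Lemma \ref{lem:disk} it is the space of morphisms between two projective generators of $\A$, with the actions twisted by automorphisms. Hence $X$ is an invertible bimodule.

The map $\Z(h')$ replaces the identity diagram on a thin annulus around the meridian by a tensor $\Omega\in X\otimes\Sk(\Delta_2)$. By \eqref{eq:def}, contracting $\Omega$ with two perfect pairings gives a third one, all three coming from Lemma \ref{lem:sphere}. So $\Omega$ is non-degenerate. An element of $P$ or $P'$ acts in the same way on the identity diagram from either end, hence also on the two factors of $\Omega$. We may thus identify $\Sk(\Delta_2)$ with the dual bimodule $X^*$, so that $\Omega=\sum_ix_i\otimes x^i$ for dual bases.

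\emph{The pairing.} The complement of $R$ in $\partial B'$ is the disk $\Delta_1\cup R'\cup\Delta_2$. By Proposition \ref{prop:glue} and Lemma \ref{lem:sphere}, there is an isomorphism of $P$-bimodules
\[
X\otimes_{P'}M'\otimes_{P'}X^*\cong M^*.
\]
The dual of $M/[P,M]$ is the space $(M^*)^P$ of elements that commute with $P$. By \eqref{eq:torus}, the pairing in $(*)$ is adjoint to the map
\begin{equation}\label{eq:norm}
M'/[P',M']\longrightarrow\big(X\otimes_{P'}M'\otimes_{P'}X^*\big)^P,\qquad m\longmapsto\sum_ix_i\otimes m\otimes x^i .
\end{equation}
This variant of Higman's trace map makes sense for every $P'$-bimodule $M'$ and is natural in $M'$. For the free bimodule $P'\otimes P'$ it is the map $P'\to\End_P(X)$ given by the right action, which is bijective because $X$ is invertible. So \eqref{eq:norm} is bijective whenever $M'$ is a projective bimodule.

\emph{Projectivity.} By Lemma \ref{lem:disk}, and up to twists by automorphisms, $M'$ is the value on two projective generators of the functor
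\[
H(x,x'):=\Hom(\one,\,x\,Y_1\,x'\,Y_2\,D^n)
\]
on $\A\times\A$. This functor is exact in each variable: since $Y_1$ is projective, a short exact sequence in $x$ or $x'$ becomes a short exact sequence of projectives, which splits. Regard $x$ and $x'$ as modules over the endomorphism algebras of the generators. Then $\mathrm{Tor}_1(x\otimes_\Bbbk x',M')$ is computed by applying $H$ to projective resolutions of $x$ and $x'$, so it vanishes. As $\Bbbk$ is algebraically closed, every simple module over the tensor product of the two algebras has the form $x\otimes_\Bbbk x'$. Hence $M'$ is flat, and therefore projective.
\end{proof}

The resulting map for $1$-handles plays the role that chromatic maps play in \cite{CGPV1,CGPV2}.

\subsection{Relations between handles}

\begin{Proposition}\label{prop:cancel}
{\rm(i)} The maps of disjoint handles commute.

{\rm(ii)} Let $h$ and $h'$ be a cancelling pair of handles of indices $k$ and $k+1$, with $k\in\{1,2\}$. Then $\Z(h')\circ\Z(h)$ is the transport along the isotopy that pushes $F$ across the ball $h\cup h'$.
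\end{Proposition}

\begin{proof}
Part (i) holds because the two maps are supported in disjoint subsurfaces.

In (ii), both maps are supported in a disk $U_0\subset F$. Let $B$ be a ball on the positive side of $F$ that contains $h\cup h'$ and whose boundary contains $U_0$. Let $N$ and $B'$ be the closures of $B\setminus h$ and $B\setminus(h\cup h')$. Then $B'$ is a ball. If $k=2$, then $N=h'\sqcup B'$. If $k=1$, then $N$ is a solid torus with meridian disk $h'$, and $V$ is longitudinal. In both cases $N$ is a collar of $V$ and $\tau_N=\tau_{B'}\circ\Z(h')$. Thus
\[
\tau_{B'}\circ\Z(h')\circ\Z(h)=\tau_N\circ\Z(h)=\tau_B .
\]
By Lemma \ref{lem:ball}, composing $\tau_{B'}$ with the transport also gives $\tau_B$. The pairing of disks on $\partial B'$ is perfect, so the two maps supported in $U_0$ coincide.
\end{proof}

\section{The field theory}\label{sec:tft}

\subsection{Natural transformations for bordisms}

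Let $W\colon\Sigma_0\Rightarrow\Sigma_1$ be non-compact. Every chamber meets $\Sigma_0$, since a chamber adjacent to a sheet does so automatically. We consider Morse functions $f\colon W\to[0,1]$ with $f^{-1}(i)=\Sigma_i$ and with distinct critical values that equal the projection near the vertical boundary and the sheets. We call $f$ \emph{good} if it has no critical point of index $0$. A generic path of functions consists of such Morse functions, except at finitely many times at which two critical values cross, or a cancelling pair of critical points is born or dies.

\begin{Lemma}\label{lem:cerf}
Good functions exist, and any two are joined by a generic path without critical points of index $0$.
\end{Lemma}

\begin{proof}
We use the following theorem \cite[Thms.\,1.3, 1.4 and Sect.\,4]{GK}. A connected cobordism with two non-empty ends has a Morse function without local extrema, and any two such functions are joined by a generic path without local extrema. The modifications in its proof take place near gradient trajectories of interior critical points. They leave a product region at the vertical boundary unchanged.

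We treat one chamber at a time. Suppose that it meets $\Sigma_1$. Then the local maxima of a good function can be cancelled against critical points of index $2$ after rearranging critical values \cite[\S\S4, 5, 8]{Mi}. This creates no critical points, and afterwards the theorem applies. If the chamber does not meet $\Sigma_1$, we cancel all local maxima but one in the same way. After an isotopy and a rescaling, the two functions agree near the remaining maximum. We remove a ball around it and apply the theorem to the complement. Existence follows likewise.
\end{proof}

A good function presents the passage from $\Sigma_0$ to $\Sigma_1$ as a sequence of isotopies of level sets and attachments of handles of index $1$, $2$ and $3$. Let
\[
\Z(W,f):\quad\Sk(\Sigma_0;b)\longrightarrow\Sk(\Sigma_1;b)
\]
be the composite of the corresponding transports and handle maps. It is natural in $b$, because the handles are disjoint from the boundary.

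\begin{Proposition}\label{prop:indep}
The map $\Z(W):=\Z(W,f)$ depends only on the $2$-morphism represented by $W$.
\end{Proposition}

\begin{proof}
The small handle at a critical point is unique up to isotopy. By Lemma \ref{lem:flat} and the homotopy invariance of transport, $\Z(W,f)$ does not depend on this choice. For the same reason it is constant when $W$, its framing and the good function $f$ vary continuously. Along a path as in Lemma \ref{lem:cerf} it remains to consider the exceptional times. At a crossing, the two handles are disjoint and Proposition \ref{prop:cancel}(i) applies. At a birth or death, the indices are $(1,2)$ or $(2,3)$ and Proposition \ref{prop:cancel}(ii) applies.
\end{proof}

\subsection{Uniqueness and the framing anomaly}

\begin{Proposition}\label{prop:unique}
Let $\Z'$ be a symmetric monoidal $2$-functor as in Theorem \ref{thm:main}(ii). Let $n_\A(\Sigma)$ be the total charge in the patches labeled by $\A$. There are scalars $\lambda_\A\ne0$ such that
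\[
\Z'(W)=\prod_\A\lambda_\A^{\,n_\A(\Sigma_0)-n_\A(\Sigma_1)}\ \Z(W)\qquad\text{for all } W\colon\Sigma_0\Rightarrow\Sigma_1 .
\]
\end{Proposition}

\begin{proof}
Fix $\A$. A framed ball $B\colon\partial B\Rightarrow\emptyset$ is the composite of a cylinder and the standard ball. Hence $\Z'(B)=\lambda\tau_B$ with $\lambda$ independent of $B$. The identity of a disk factors through a $3$-handle, so $\lambda\ne0$.

Let $h$ be a $k$-handle. After a homotopy of the framing, the circles $S$ are objects of $\Bnc$, and the bordism of $h$ is the horizontal composite of a bordism $U\Rightarrow V$ with an identity. So $\Z'(h)$ is supported in $U$. By functoriality, $\Z'(N)\circ\Z'(h)=\Z'(B)$. Comparing with \eqref{eq:def} for $k=3$, $2$ and $1$ in turn, we find
\[
\Z'(h)=\lambda^{-(-1)^k}\,\Z(h).
\]
A $k$-handle changes the Euler characteristic of the surface by $2(-1)^k$. By the Poincar\'e--Hopf theorem it changes the total charge by $(-1)^k$. Cylinders preserve the total charge, and the formula follows.
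\end{proof}

\begin{Proposition}\label{prop:anomaly}
A change of framing as in Theorem \ref{thm:main}(iii) multiplies $\Z(W)$ by $\prod_jq_{\A_j}^{d_j}$.
\end{Proposition}

\begin{proof}
Since $\mathrm{Spin}(3)=S^3$, the change is homotopic to one supported in a small ball in each chamber. We place this ball between regular levels, in a region where we have made the framing constant and the Gauss map equal to $e_3$. The map $\mathrm{Spin}(3)\to S^2$ is an isomorphism on $\pi_3$. So, for the appropriate orientation of $\mathrm{Spin}(3)$, the change adds to the tangle $T$ a framed link of Hopf invariant $d_j$. This link is framed cobordant to an unknot with $d_j$ curls, whose value is $q_{\A_j}^{d_j}$ by (D3).
\end{proof}

\subsection{Handles of index zero}

A $0$-handle creates a sphere, cooriented outwards. Choose a non-zero vector $z$ in the one-dimensional skein space of the standard such sphere. As in Lemma \ref{lem:ball}, it determines a vector for every $0$-handle, compatibly with transport.

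Create such a sphere above a disk, and join the two by a $1$-handle. The skein module of the disk is simple, so the composite is a scalar $\zeta_\A$ times the transport. The scalar does not depend on the configuration, because all framings of a ball are homotopic.

\begin{Lemma}\label{lem:zero}
We have $\zeta_\A\ne0$ if and only if $\Cen(\A)$ is semisimple.
\end{Lemma}

\begin{proof}
The $1$-handle replaces two disks $\Delta_1,\Delta_2$ by an annulus $V$, where the sphere is $\Delta_2\cup\Delta_3$. As $\Delta_1\cup V$ is contractible, we can choose the framing so that it has no singular points there. We use $V$ to identify the categories of its two boundary circles, and let $\Lambda$ be the endomorphism algebra of a generator. Then the skein space of $V$ is the bimodule $\Lambda$.

Write $E_i$ for the simple module given by $\Delta_i$. Here $E_1$ and $E_3$ are left modules, $E_2$ is a right module, and $E_2\otimes_\Lambda E_3=\Bbbk z$. By Proposition \ref{prop:compare}(i), left $\Lambda$-modules form the finite tensor category $\Cen(\A)$, with unit $E_1$. This category is semisimple if and only if $E_1$ is projective.

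The bimodule map $\eta\colon E_1\otimes E_2\to\Lambda$ is non-zero by \eqref{eq:def}. Its source is simple, so its image is a minimal two-sided ideal $J$. As a left module, $J$ is a sum of copies of $E_1$. The composite defining $\zeta_\A$ is $\eta\otimes_\Lambda E_3$. Thus $\zeta_\A\ne0$ if and only if $JE_3\ne0$.

A simple left module $E$ has $E_2\otimes_\Lambda E\ne0$ only if $E\cong E_3$. So $J$ annihilates all other simple modules, and $JE_3\ne0$ means that $J\not\subset\mathrm{rad}\,\Lambda$. If this holds, then $J$ embeds in $\Lambda/\mathrm{rad}\,\Lambda$ by minimality. The inclusion $J\subset\Lambda$ of left modules then splits, and $E_1$ is projective. Conversely, if $E_1$ is projective, then $\Lambda$ is semisimple and its radical is zero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Definition \ref{def:Z2} gives the values of $\Z$ on objects and $1$-morphisms, and Proposition \ref{prop:indep} gives them on $2$-morphisms. The identity $L\times[0,1]$ yields the Hom functor of $\C(L)$, hence the identity of $\Z(L)$. Proposition \ref{prop:glue} supplies the isomorphisms $\Z(\Sigma')\circ\Z(\Sigma)\cong\Z(\Sigma'\circ\Sigma)$. Disjoint unions give tensor products of the categories $\C(L)$ and of skein spaces, hence Deligne products. All these structure isomorphisms are induced by unions of diagrams, so they satisfy the associativity, unit and symmetry axioms.

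Vertical composition is preserved because good functions can be stacked. Two good functions with different critical values combine to a good function on a horizontal composite. Its handle maps are supported away from the seam, and transport commutes with gluing. So horizontal composition is preserved as well, and $\Z$ is a symmetric monoidal $2$-functor.

Part (i) is Proposition \ref{prop:compare}, and part (iii) is Proposition \ref{prop:anomaly}. For part (ii), note that $n_\A$ is additive under gluing and disjoint union and vanishes on identities. By Proposition \ref{prop:unique}, multiplying $\Z(\Sigma)$ by $\prod_\A\lambda_\A^{-n_\A(\Sigma)}$ is then a monoidal isomorphism from $\Z$ to $\Z'$.

For part (iv), an extension must assign a multiple of $z$ to the standard $0$-handle, and it must send a cancelling pair of indices $(0,1)$ to the transport. Hence $\zeta_\A\ne0$, and $\Cen(\A)$ is semisimple by Lemma \ref{lem:zero}. Conversely, if the centers are semisimple, rescale each $z$ so that $\zeta_\A=1$. Then Lemma \ref{lem:flat} and Proposition \ref{prop:cancel} hold for $k=0$ too. The construction above applies with arbitrary Morse functions and arbitrary generic paths between them, and it gives the extension.
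\end{proof}

\appendix

\section{Proof of factorization}\label{app}

We prove Proposition \ref{prop:glue}. We may assume that $\Sigma$ is connected and $S$ is non-empty.

\paragraph{Step 1: unrestricted labels.} We first show that gluing gives an isomorphism
\begin{equation}\label{eq:unres}
\int^{y\in\C'(S)}\Sk'(\Sigma_S;b,y,y)\cong\Sk'(\Sigma;b),
\end{equation}
following the argument of \cite{Wa,Ki}. The inverse makes a diagram transverse to $S$ and cuts it. Relations (R2) and (R3) can be moved off $S$ by an isotopy, and every isotopy is a composite of isotopies supported in small disks. So it suffices to treat one of the latter.

Choose a parallel copy $S'$ of $S$ that misses the small disk, with no singular point between $S$ and $S'$. The part of a diagram between the two copies is a morphism of $\C'(S)$. Hence cutting along $S$ and along $S'$ gives the same element of the coend. The cut along $S'$ changes only by an isotopy of the pieces, which proves \eqref{eq:unres}.

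\paragraph{Step 2: right exactness.} Suppose that a boundary point labeled by $X\in\Ah$ lies in a component that is anchored independently of $X$. We claim that $\Sk'$ is right exact in $X$.

Join the point by an arc in its patch to another projective boundary label or to a defect line, avoiding the singular points. Cut out a neighborhood of this arc. By Lemma \ref{lem:disk}, the space of this piece has the form $\Hom(\one,XYQY')$ with $Q$ projective, or $\Hom_\M(m,(YXY').m'.Y'')$ or its mirror image with $m$ projective. Each of these is exact in $X$. The claim follows from \eqref{eq:unres}, since coends preserve cokernels.

\paragraph{Step 3: anchored surfaces.} Let $\Sigma$ be anchored. Cutting with admissible labels leaves all components anchored, so by induction we may assume that $S$ is connected. If $S$ contains a defect point, then $\C(S)=\C'(S)$ and we are done.

Otherwise put $H(y^-,y^+):=\Sk'(\Sigma_S;b,y^-,y^+)$. At least one of the two copies of $S$ lies in a component that is anchored independently of $y^\pm$. By symmetry, let it be the covariant one, labeled by $y^+$. Consider the action map
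\[
\int^{p\in\C(S)}\C'(S)(p,y^+)\otimes H(y^-,p)\longrightarrow H(y^-,y^+).
\]
Up to isomorphism, $y^+$ is one point labeled by some $X\in\Ah$. The map is invertible for projective $X$ by the Yoneda lemma. Both sides are right exact in $X$ by Step 2, and $X$ has a presentation by projective objects of $\Ah$. So the map is always invertible. Taking the coend over $y^-=y^+$ and using the Yoneda lemma again gives
\[
\int^{y\in\C'(S)}H(y,y)\cong\int^{p\in\C(S)}H(p,p).
\]
Together with \eqref{eq:unres}, this is the assertion.

\paragraph{Step 4: the general case.} Write $\Sk_S$ for the coend in Proposition \ref{prop:glue}. For disjoint non-empty $S$ and $S'$, Step 3 shows that the gluing maps
\[
\Sk_S\longleftarrow\Sk_{S\sqcup S'}\longrightarrow\Sk_{S'}
\]
are isomorphisms. These identifications are compatible for three disjoint one-manifolds, as one sees by cutting along all three.

Let $\Gamma$ be a diagram with a projective edge. Choose a small circle $S'$ that is disjoint from $S$, is transverse to $\Gamma$, and meets that edge. Cutting along $S'$ gives an element of $\Sk_{S'}\cong\Sk_S$. Two disjoint choices $S',S''$ give the same element, because both come from $\Sk_{S'\sqcup S''}$. Any two choices are disjoint from a third, so the element is independent of the choice.

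For an allowed relation (R2), for (R3), and for an isotopy of small support, we can choose $S'$ outside the region concerned. We thus obtain a map $\Sk(\Sigma;b)\to\Sk_S$. It is inverse to gluing, as one sees by cutting a diagram along $S$ and $S'$ at once. \qed

\begin{thebibliography}{MSWY}

\bibitem[Ce]{Ce} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem[CGPV1]{CGPV1} F. Costantino, N. Geer, B. Patureau-Mirand and A. Virelizier, \emph{Non compact (2+1)-TQFTs from non-semisimple spherical categories}, arXiv:2302.04509.

\bibitem[CGPV2]{CGPV2} F. Costantino, N. Geer, B. Patureau-Mirand and A. Virelizier, \emph{Chromatic maps for finite tensor categories}, arXiv:2305.14626.

\bibitem[DSS]{DSS} C.L. Douglas, C. Schommer-Pries and N. Snyder, \emph{Dualizable tensor categories}, Mem. Amer. Math. Soc. 268 (2020), arXiv:1312.7188.

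\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}, Int. Math. Res. Not. (2004) 2915--2933.

\bibitem[FSS]{FSS} J. Fuchs, G. Schaumann and C. Schweigert, \emph{A modular functor from state sums for finite tensor categories and their bimodules}, Theory Appl. Categ. 38 (2022), arXiv:1911.06214.

\bibitem[GK]{GK} D.T. Gay and R. Kirby, \emph{Indefinite Morse 2-functions: broken fibrations and generalizations}, Geom. Topol. 19 (2015) 2465--2534, arXiv:1102.0750.

\bibitem[GKP]{GKP} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory 25 (2022).

\bibitem[Ha]{Ha} B. Ha\"ioun, \emph{Non-semisimple WRT at the boundary of Crane--Yetter}, arXiv:2503.20905.

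\bibitem[HSS]{HSS} B. Ha\"ioun, W. Stewart and F. Sytilidis, \emph{String nets for twisted pivotal categories}, arXiv:2605.28650.

\bibitem[Ki]{Ki} A. Kirillov Jr., \emph{String-net model of Turaev--Viro invariants}, arXiv:1106.6033.

\bibitem[KST]{KST} H. Kn\"otzele, C. Schweigert and M. Traube, \emph{Twisted Drinfeld centers and framed string-nets}, arXiv:2302.14779.

\bibitem[Ku]{Ku} G. Kuperberg, \emph{Noninvolutory Hopf algebras and 3-manifold invariants}, Duke Math. J. 84 (1996) 83--129.

\bibitem[Lu]{Lu} J. Lurie, \emph{On the classification of topological field theories}, arXiv:0905.0465.

\bibitem[Mi]{Mi} J. Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem[MSWY]{MSWY} L. M\"uller, C. Schweigert, L. Woike and Y. Yang, \emph{The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets}, arXiv:2312.14010.

\bibitem[RST]{RST} I. Runkel, C. Schweigert and Y.H. Tham, \emph{Excision for spaces of admissible skeins}, arXiv:2407.09302.

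\bibitem[RW]{RW} I. Runkel and Y. Wang, \emph{Non-semisimple open-closed 3d TFT}, arXiv:2608.08057.

\bibitem[Se]{Se} P. Selinger, \emph{A survey of graphical languages for monoidal categories}, arXiv:0908.3347.

\bibitem[Sh]{Sh} K. Shimizu, \emph{The pivotal cover and Frobenius--Schur indicators}, J. Algebra 428 (2015) 357--402.

\bibitem[SP]{SP} C. Schommer-Pries, \emph{The classification of two-dimensional extended topological field theories}, arXiv:1112.1000.

\bibitem[Wa]{Wa} K. Walker, \emph{TQFTs}, unpublished notes, 2006.

\end{thebibliography}
\end{document}
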